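\documentclass[10pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zc}{\hat{\bf z}\times}
\begin{document}
\begin{titlepage}
\title{Quantum Correction to the Force \\ between \\ Vortices in Superfluid Films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The interaction of vortices in a superfluid film at zero temperature is
calculated to one loop. Two-phonon exchange adds to the logarithmic potential
the universal term $47\hbar\gamma_1\gamma_2/(1024\pi c r^3)$, where
$\gamma_{1,2}$ are the circulations, $r$ is the separation, and $c$ is the
sound velocity. This completes the point-vortex Hamiltonian, and the dispersion
relation of a vortex-antivortex pair, through third order in $1/r$.
\end{abstract}
\end{titlepage}

The motion of vortices in a superfluid film is usually described by
Kirchhoff's Hamiltonian, which belongs to an incompressible classical fluid. A
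real film supports sound, and the sound field fluctuates even in the ground
state. Its zero-point oscillations shake each vortex and are in turn refracted
by the flow around it. Since two vortices disturb the same oscillations, the
zero-point energy depends on their separation.

What does this do to the force between them? We show in this Letter that the
answer is universal. Consider a Galilei-invariant film of particles of mass $m$
with short-range forces, in which only sound and the translations of the
vortices are gapless. Let $\bar n$ be the number density, $\bar\rho=m\bar n$
the mass density, $c$ the sound velocity, and $\xi=\hbar/mc$. For well-separated
vortices with circulations $\gamma_\alpha=(h/m)w_\alpha$, we find
\begin{equation} \label{main}
H=-\frac{\bar\rho}{2\pi}\sum_{\alpha<\beta}\gamma_\alpha\gamma_\beta
\ln r_{\alpha\beta}+H_{\rm cl}
+\frac{47\hbar}{1024\pi c}\sum_{\alpha<\beta}
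\frac{\gamma_\alpha\gamma_\beta}{r_{\alpha\beta}^3}+O(r^{-4}).
\end{equation}
Here $H_{\rm cl}$, given in (\ref{Hcl}) below, is the classical compressibility
correction of order $r^{-2}$. Orders of magnitude are always meant up to
logarithms. The third term is the new result. It contains no property of the
cores, and none of the equation of state other than $c$. The factor 47 becomes
7 if one vortex of a pair is pinned, and $-1$ if both are.

Our result should be compared with earlier theories of vortices coupled to
sound. Kottmann and Schakel \cite{KS} represented the vortices by a Chern-Simons
field. They recovered the geometric phase of Haldane and Wu \cite{HW}, the first
term of (\ref{main}), and Pitaevskii's amplitude for the scattering of sound
\cite{Pit}, and they later studied loop corrections to that amplitude
\cite{KS2}. The vortex-sound coupling was put in canonical form by Kozik and
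Svistunov \cite{KoSv} and developed as an effective field theory in
Refs.~\cite{EN,HNP}. Closest to the present work is that of Lucas and Sur\'owka
\cite{LS}, who calculated corrections of order $r^{-2}$ to the vortex action in
the Gross-Pitaevskii model. They estimated the fluctuation determinant and then
dropped it. It is this determinant which we evaluate. We borrow from Donoghue's
treatment of the Newtonian potential \cite{Don} the idea that the nonanalytic
part of a loop is fixed by the low-energy theory alone. Forces due to two-phonon
exchange are known for impurities \cite{SK,FHE}, and a van der Waals attraction
is known for flux lines in superconductors \cite{BG}. Unlike those forces, the
one found here is odd in each circulation. To our knowledge it has not been
calculated before.

Instead of a Chern-Simons field we use the vortex positions ${\bf X}^\alpha$
themselves, and start from Popov's hydrodynamic Lagrangian \cite{Popov}
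\begin{equation} \label{L}
{\cal L}=-\rho\Big[\partial_0\phi-\sum_\alpha\dot{\bf X}^\alpha\cdot{\bf u}_\alpha
+\tfrac12(\nabla\phi+{\bf u})^2\Big]-e(\rho).
\end{equation}
In it, $\rho$ is the mass density, $\phi$ is the smooth part of the velocity
potential, and
\begin{equation}
{\bf u}=\sum_\alpha{\bf u}_\alpha,\qquad
{\bf u}_\alpha=\frac{\gamma_\alpha}{2\pi}
\frac{\zc({\bf x}-{\bf X}^\alpha)}{|{\bf x}-{\bf X}^\alpha|^2}
\end{equation}
is the flow around the vortices. We write $\zc{\bf a}=(-a_2,a_1)$ and
${\bf a}\times{\bf b}=a_1b_2-a_2b_1$. The energy density $e(\rho)$, which
includes the chemical potential term, is arbitrary except that
$e'(\bar\rho)=0$ and $e''(\bar\rho)=c^2/\bar\rho$. Eliminating $\rho$ gives the
Galilei-invariant theory of sound \cite{GWW} used in Ref.~\cite{KS}, now with
vortices in the phase.

Two of the known results can be read off at once. When ${\bf X}^\alpha$ is
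carried counterclockwise around a loop, $\oint\dd{\bf X}^\alpha\cdot{\bf
u}_\alpha({\bf x})$ equals $-\gamma_\alpha$ for ${\bf x}$ inside and zero for
${\bf x}$ outside. The second term in (\ref{L}) therefore gives a phase $-2\pi
w_\alpha$ per enclosed particle \cite{HW}. For $\rho=\bar\rho$ we obtain
Kirchhoff's Lagrangian
\begin{equation} \label{LK}
L_{\rm K}=-\frac{\bar\rho}{2}\sum_\alpha\gamma_\alpha
{\bf X}^\alpha\times\dot{\bf X}^\alpha-H_{\rm K},
\end{equation}
where $H_{\rm K}=\frac12\bar\rho\int\dd^2x\,{\bf u}^2$ is, up to a constant, the
first term of (\ref{main}). It satisfies $\nabla_\alpha H_{\rm
K}=\bar\rho\gamma_\alpha\zc{\bf V}^\alpha$, with ${\bf
V}^\alpha=\sum_{\beta\ne\alpha}{\bf u}_\beta({\bf X}^\alpha)$ the Kirchhoff
velocity.

We next include sound, which we describe by a longitudinal displacement field,
\begin{equation}
\sigma\equiv\rho-\bar\rho=-\bar\rho\,\nabla\cdot{\bf s},\qquad {\bf s}=\nabla\chi .
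\end{equation}
Since $\nabla\cdot{\bf u}_\alpha=0$ and $\nabla\times{\bf
u}_\alpha=\gamma_\alpha\delta({\bf x}-{\bf X}^\alpha)$, integration by parts
gives
\begin{equation} \label{id}
\int\dd^2x\,\sigma{\bf u}_\alpha=\bar\rho\gamma_\alpha\zc{\bf s}({\bf X}^\alpha).
\end{equation}
Apart from bulk terms of third and higher order in the phonon fields, the
Lagrangian is thus
\begin{align} \label{L1}
L={}&L_{\rm K}+\bar\rho\sum_\alpha\gamma_\alpha\,
{\bf s}({\bf X}^\alpha)\times\dot{\bf X}^\alpha \nonumber\\
&+\int\dd^2x\Big[\bar\rho\,\nabla\dot\chi\cdot\nabla\phi
-\frac{\bar\rho}{2}(\nabla\phi)^2-\frac{c^2\sigma^2}{2\bar\rho}
-\sigma{\bf u}\cdot\nabla\phi-\frac12\sigma{\bf u}^2\Big].
\end{align}
The second term makes a free vortex follow the fast oscillations of the fluid,
as Helmholtz's theorem demands. We separate this motion from the slow one by
writing
\begin{equation} \label{shift}
{\bf X}^\alpha={\bf Y}^\alpha+\eta_\alpha\,{\bf s}(t,{\bf Y}^\alpha).
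\end{equation}
For a free vortex $\eta_\alpha=1$. For a vortex held fixed by a rigid isotropic
pin, $\eta_\alpha=0$ and $\dot{\bf Y}^\alpha=0$. The shift serves the same
purpose as the transformation of Ref.~\cite{KoSv}, which acts on the phonon
variables. Its Jacobian is local at each vortex and does not involve the
separations. For a free vortex we have, up to a total time derivative,
\begin{equation} \label{kin}
-\tfrac12{\bf X}\times\dot{\bf X}+{\bf s}({\bf X})\times\dot{\bf X}
=-\tfrac12{\bf Y}\times\dot{\bf Y}+\tfrac12{\bf s}\times\partial_0{\bf s}
+O(s^2\dot Y,\,s^3).
\end{equation}
The mixing term has disappeared. Expanding $H_{\rm K}$ and using (\ref{id}), we
find that the only coupling left which is linear in the phonon fields is
\begin{equation} \label{b}
\int\dd^2x\,\sigma b,\qquad
b=\sum_\alpha\eta_\alpha{\bf V}^\alpha\cdot{\bf u}_\alpha-\tfrac12{\bf u}^2 .
\end{equation}
From here on, ${\bf u}_\alpha$ and ${\bf V}^\alpha$ are evaluated with the
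positions ${\bf Y}^\alpha$, and $r_{\alpha\beta}=|{\bf Y}^\alpha-{\bf Y}^\beta|$.

Before calculating, let us determine by dimensional analysis \cite{Weinberg}
which graphs are needed. Take all separations to be of order $r$, and count
$\gamma_\alpha$ and $\dot{\bf Y}^\alpha$ as being of first order in the Mach
number $\gamma/cr\sim\xi/r$. Apart from ultraviolet divergences, which
renormalize local couplings, a graph of order $j$ with $l$ phonon loops
contributes to the vortex Lagrangian an amount
\begin{equation} \label{count}
\bar\rho c^2r^2\left(\frac{\gamma}{cr}\right)^{j}
\left(\frac{\hbar}{\bar\rho c r^3}\right)^{l}.
\end{equation}
Time reversal changes the signs of $\gamma_\alpha$ and $\dot{\bf Y}^\alpha$, so
$j$ is even in the conservative part. At the tree level, $j=2$ gives
(\ref{LK}) and $j=4$ gives $H_{\rm cl}$. The order $j=6$, at which free
vortices start to radiate, is $O(r^{-4})$. The lowest one-loop graphs that know
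about the vortices have $j=2$ and scale as $r^{-3}$. Two-loop graphs start at
$r^{-6}$.

The ${\bf Y}^\alpha$ remain operators, with
$[Y^\alpha_1,Y^\alpha_2]=i\hbar/\bar\rho\gamma_\alpha$, and (\ref{main}) is
their Hamiltonian. Different isotropic orderings of $H_{\rm K}$ agree because
the logarithm is harmonic. In all other graphs a fluctuation of ${\bf Y}^\alpha$
costs a factor $1/\bar nr^2$, so its effect is $O(r^{-4})$.

Terms omitted from (\ref{L}) do not alter the order $r^{-3}$ either. In the bulk
they carry two additional derivatives. At a core, the leading ones allowed by
symmetry are a mass term, quadratic in the velocity of the vortex relative to
the fluid, and a coupling to the local chemical potential. Both have
coefficients of order $\bar\rho\xi^2$. At the tree level such local terms give
only even powers of $1/r$. Indeed, a gradient or a velocity costs $1/r$, a time
derivative costs $1/r^2$, and vector indices are contracted in pairs. In a loop,
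where the frequency is $\omega\sim c/r$, they compete with $\bar\rho\gamma\,{\bf
s}\times\partial_0{\bf s}$ and are smaller by $\omega\xi^2/\gamma\sim\xi/r$. The
$r^{-3}$ term is therefore given entirely by the one-loop graphs with $j=2$.

Among these graphs, those in which the loop closes at a single point can be set
aside. They come from the $O(s^2\dot Y)$ terms in (\ref{kin}) and from cubic
bulk vertices attached to (\ref{b}), and they only renormalize local couplings.
The same is true of the term in $H_{\rm K}$ of second order in the shift of one
and the same vortex, whose average is proportional to $\nabla_\alpha^2H_{\rm
K}=0$. For the remaining graphs we may hold the ${\bf Y}^\alpha$ fixed. In units
with $\hbar=c=\bar\rho=1$, the relevant part of the Lagrangian is
\begin{align}
L^{(2)}={}&\int\dd^2x\Big[\nabla\phi\cdot(\nabla\dot\chi-\sigma{\bf u})
-\tfrac12(\nabla\phi)^2-\tfrac12\sigma^2-\sigma{\bf u}\cdot\delta{\bf u}
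-\tfrac12(\delta{\bf u})^2\Big]\nonumber\\
&+\tfrac12\sum_\alpha\eta_\alpha\gamma_\alpha\,
({\bf s}\times\partial_0{\bf s})({\bf Y}^\alpha),
\end{align}
where $\delta{\bf u}=-\sum_\alpha\eta_\alpha[{\bf s}({\bf
Y}^\alpha)\cdot\nabla]{\bf u}_\alpha$ is the change in the vortex flow caused by
the shift. The field $\phi$ couples only to the longitudinal part of
$\sigma{\bf u}$, and $\delta{\bf u}$ is transverse. Integrating out $\phi$ thus
gives $L^{(2)}=L_0+L_{\rm I}+L_{\rm II}$, with
\begin{align}
L_0&=\tfrac12\int\dd^2x\left[(\nabla\dot\chi)^2-(\nabla^2\chi)^2\right],\\
L_{\rm I}&=\int\dd^2x\,\nabla^2\chi\;{\bf u}\cdot\nabla\dot\chi
+\tfrac12\sum_\alpha\eta_\alpha\gamma_\alpha
(\nabla\chi\times\nabla\dot\chi)({\bf Y}^\alpha),\\
L_{\rm II}&=\tfrac12\int\dd^2x\left\{\sigma^2{\bf u}^2
-\left[(\sigma{\bf u})_{\rm T}+\delta{\bf u}\right]^2\right\}. \label{LII}
\end{align}
The subscript T denotes the transverse part. The term $\sigma^2{\bf u}^2$ again
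gives a loop closing at one point, and we drop it.

Let us now derive the vertices. We write $\int_k=\int\dd^2k/(2\pi)^2$ and
${\bf q}={\bf p}-{\bf k}$, and use $\sigma({\bf k})=k^2\chi({\bf k})$ and
${\bf u}_\alpha({\bf q})=-i\gamma_\alpha{\rm e}^{-i{\bf q}\cdot{\bf Y}^\alpha}
\zc{\bf q}/q^2$. At frequency $\omega$, the kernel of $L_0$ is
$k^2(\omega^2-k^2)$. To this, $L_{\rm I}$ adds the matrix element from ${\bf k}$
to ${\bf p}$
\begin{equation} \label{Gamma}
\Gamma=-i\omega\,({\bf k}\times{\bf p})\sum_\alpha\gamma_\alpha
{\rm e}^{-i{\bf q}\cdot{\bf Y}^\alpha}A_\alpha,\qquad
A_\alpha=\frac{k^2+p^2}{q^2}-\eta_\alpha .
\end{equation}
The transverse field in square brackets in (\ref{LII}) is determined by its
curl, whose Fourier component at ${\bf p}$ is
\begin{equation} \label{W}
\int_k\chi({\bf k})\sum_\alpha\gamma_\alpha
{\rm e}^{-i{\bf q}\cdot{\bf Y}^\alpha}W_\alpha,\qquad
W_\alpha=k^2\,\frac{{\bf p}\cdot{\bf q}}{q^2}+\eta_\alpha\,{\bf k}\cdot{\bf p}.
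\end{equation}

The vertex (\ref{Gamma}) contains the third known result. On shell, where
$k=p=\omega$, it acts in the Helmholtz equation as a potential $-\Gamma/k^2$.
For a single vortex and scattering angle $\theta$, the Born amplitude is then
\begin{equation} \label{born}
f(\theta,k)={\rm e}^{-i\pi/4}\,\frac{\gamma}{c}\sqrt{\frac{k}{8\pi}}\,
\sin\theta\left(\frac{1}{1-\cos\theta}-\eta\right).
\end{equation}
For $\eta=1$ this is Pitaevskii's amplitude \cite{Pit,KS}, up to a convention
for the phase. For $\eta=0$ it is the Aharonov-Bohm amplitude of a pinned vortex
\cite{Sonin}.

We proceed to the loop. The zero-point energy is half the trace of the logarithm
of the kernel, integrated over imaginary frequencies $\omega=i\nu$ with the
measure $\int_\nu=\int\dd\nu/2\pi$. The propagator is
\begin{equation}
D(k)=\frac{1}{k^2(k^2+\nu^2)} .
\end{equation}
The term linear in $\Gamma$ is odd in $\nu$ and vanishes. At second order in the
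circulations there are two graphs, one with a single vertex $L_{\rm II}$ and one
with two vertices $L_{\rm I}$. Their sum is
\begin{align}
E_1={}&\frac12\int_\nu\int_k\int_p\frac{D(k)}{p^2}
\Big|\sum_\alpha\gamma_\alpha{\rm e}^{-i{\bf q}\cdot{\bf Y}^\alpha}W_\alpha\Big|^2
\nonumber\\
&+\frac14\int_\nu\int_k\int_p\nu^2({\bf k}\times{\bf p})^2D(k)D(p)
\Big|\sum_\alpha\gamma_\alpha{\rm e}^{-i{\bf q}\cdot{\bf Y}^\alpha}A_\alpha\Big|^2 .
\end{align}
The diagonal terms do not depend on the positions and belong to the core
energies. The rest is a sum of pair potentials
$V_{\alpha\beta}=\gamma_\alpha\gamma_\beta\int_q{\rm e}^{i{\bf q}\cdot({\bf
Y}^\alpha-{\bf Y}^\beta)}U(q)$, where
\begin{equation} \label{U}
U(q)=\int_\nu\int_kD(k)\left[\frac{W_\alpha W_\beta}{p^2}
+\frac{\nu^2}{2}({\bf k}\times{\bf p})^2A_\alpha A_\beta D(p)\right].
\end{equation}
The frequency integrals converge and give
\begin{equation} \label{U2}
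U(q)=\int_k\frac{W_\alpha W_\beta}{2k^3p^2}
+\int_k\frac{({\bf k}\times{\bf p})^2A_\alpha A_\beta}{4k^2p^2(k+p)}
\equiv U_1+U_2 .
\end{equation}

These integrals are infrared finite, since $W_\alpha$ and ${\bf k}\times{\bf p}$
vanish linearly with ${\bf k}$ and with ${\bf p}$. At small $k$ they behave at
worst as $\int\dd^2k/k$. Phonons as slow as the vortices, for which the ${\bf
Y}^\alpha$ cannot be held fixed, have $kr\sim\xi/r$ and so contribute only at
$O(r^{-4})$.

In the ultraviolet we introduce a cutoff $\Lambda$. For $k\gg q$, each integrand
multiplied by $q^4$ is analytic in the vector ${\bf q}$. By rotation invariance,
a change of cutoff can then alter only even powers of $q$. The terms of degree
$k^0$ and $k^{-2}$ in the large-$k$ expansion are odd in ${\bf k}$, so there is
no logarithmic divergence, and the divergent parts are $\Lambda^3/q^2$ and
$\Lambda$. The first renormalizes the coefficient of the logarithm in
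(\ref{main}), which Galilei invariance fixes to be the true density. The second
is a contact term. On dimensional grounds the finite part is proportional to
$q=|{\bf q}|$. Being odd in $q$, it is independent of the cutoff and cannot be
changed by any local counterterm.

To evaluate it we set $q=1$ and abbreviate $\eta_+=\eta_\alpha+\eta_\beta$ and
$\eta_\times=\eta_\alpha\eta_\beta$. Because $2{\bf k}\cdot{\bf p}=k^2+p^2-1$,
the numerator of $U_1$ is a polynomial in $k^2$ and $p^2$. Its terms containing
a factor $p^2$ lead to a polynomial in ${\bf k}$ divided by $k^3$, which has no
finite part. In the remainder, $W_\alpha$ is replaced by
$-\frac12(k^2-\eta_\alpha)(k^2-1)$. The angular average of $1/p^2$ is
$1/|k^2-1|$, and hence
\begin{align} \label{I1}
U_1&=\frac{1}{16\pi}\,{\rm f.p.}\!\int_0^\infty\frac{\dd k}{k^2}
(k^2-\eta_\alpha)(k^2-\eta_\beta)\,|k^2-1| \nonumber\\
&=\frac{1}{8\pi}\,{\rm f.p.}\!\int_0^1\frac{\dd k}{k^2}
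(k^2-\eta_\alpha)(k^2-\eta_\beta)(1-k^2)
=\frac{1}{4\pi}\left(\frac1{15}-\frac{\eta_+}{3}-\eta_\times\right).
\end{align}
Here f.p.\ denotes the finite part. The power divergence at $k=0$ is produced by
the splitting and cancels against the polynomial terms.

For $U_2$ we use elliptic coordinates, $k+p=\cosh\lambda$ and
$k-p=\cos\vartheta$. Then $\dd^2k=kp\,\dd\lambda\,\dd\vartheta$ and $({\bf
k}\times{\bf p})^2=\frac14\sinh^2\!\lambda\,\sin^2\!\vartheta$, so that
\begin{equation}
U_2=\frac{1}{16\pi^2}\int_0^{2\pi}\dd\vartheta\,\sin^2\!\vartheta
\int_0^\infty\dd\lambda\,\cosh\lambda\;
\frac{\sinh^2\!\lambda\;A_\alpha A_\beta}
{\cosh^2\!\lambda\,(\cosh^2\!\lambda-\cos^2\!\vartheta)},
\end{equation}
with $A_\alpha=\frac12(\cosh^2\!\lambda+\cos^2\!\vartheta)-\eta_\alpha$. As a
function of $\cosh^2\!\lambda$, the last fraction is a polynomial plus
$a_0/\cosh^2\!\lambda+a_1/(\cosh^2\!\lambda-\cos^2\!\vartheta)$, where
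\begin{equation}
a_0=\frac{(\frac12\cos^2\!\vartheta-\eta_\alpha)
(\frac12\cos^2\!\vartheta-\eta_\beta)}{\cos^2\!\vartheta},\qquad
a_1=-\tan^2\!\vartheta\,(\cos^2\!\vartheta-\eta_\alpha)
(\cos^2\!\vartheta-\eta_\beta).
\end{equation}
The polynomial integrates to odd powers of $\sinh\lambda$ at the cutoff, which
have no finite part. The two poles give $\pi a_0/2$ and $\pi
a_1/(2|\sin\vartheta|)$. Consequently,
\begin{align} \label{I2}
U_2&=\frac{1}{32\pi}\int_0^{2\pi}\dd\vartheta\left[
\sin^2\!\vartheta\Big(\frac{\cos^2\!\vartheta}{4}-\frac{\eta_+}{2}\Big)
-|\sin\vartheta|^3(\cos^2\!\vartheta-\eta_+)
+\frac{\eta_\times\sin^2\!\vartheta}{1+|\sin\vartheta|}\right]\nonumber\\
&=\frac{1-8\eta_+-32\eta_\times}{512}
-\frac{1}{4\pi}\left(\frac1{15}-\frac{\eta_+}{3}-\eta_\times\right).
\end{align}
The terms in $1/\pi$ cancel in the sum of (\ref{I1}) and (\ref{I2}). Restoring
the units and using $\int_q{\rm e}^{i{\bf q}\cdot{\bf r}}q=-1/(2\pi r^3)$ for
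$r\neq0$, we arrive at
\begin{equation} \label{res}
U(q)=-\frac{C\hbar q}{512\,c},\qquad
V_{\alpha\beta}=\frac{C\hbar\gamma_\alpha\gamma_\beta}{1024\pi c\,r_{\alpha\beta}^3},
\qquad C=32\eta_\alpha\eta_\beta+8(\eta_\alpha+\eta_\beta)-1 .
\end{equation}
This gives $C=47$, $7$, and $-1$ for two, one, and no free vortices, as
announced.

It is instructive to evaluate (\ref{U}) in a second way, in the spirit of the
dispersion theory of van der Waals forces \cite{FS}. Put $N=({\bf k}\times{\bf
p})^2A_\alpha A_\beta$. For complex momenta with $p^2=0$ we have $({\bf
k}\times{\bf p})^2=-({\bf k}\cdot{\bf p})^2$ and $W_\alpha=-({\bf k}\cdot{\bf
p})A_\alpha$. The polynomial $N+W_\alpha W_\beta$ is therefore divisible by
$p^2$. Inserting $D(k)=\nu^{-2}[k^{-2}-(k^2+\nu^2)^{-1}]$ and using the symmetry
of $N$ in ${\bf k}$ and ${\bf p}$, we can write the integrand of (\ref{U}) as
\begin{equation}
\frac{1}{\nu^2}\left[\frac{N}{2(k^2+\nu^2)(p^2+\nu^2)}
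-\frac{(N+W_\alpha W_\beta)/p^2}{k^2+\nu^2}
+\frac{\frac12N+W_\alpha W_\beta}{k^2p^2}\right].
\end{equation}
After the momentum integration the last two terms contain no scale for $\nu$, and
they vanish in analytic regularization. For the same reason we may set
$k^2=p^2=-\nu^2$ in the numerator of the first term. What is left is the product
of two amplitudes (\ref{born}), continued to imaginary frequency:
\begin{equation} \label{cut}
U(q)=-\frac12\int_\nu
\frac{(\nu^2+q^2/4)(2\nu^2+\eta_\alpha q^2)(2\nu^2+\eta_\beta q^2)}{\nu^2q^2}\,B ,
\end{equation}
with
\begin{equation}
B=\int_k\frac{1}{(k^2+\nu^2)(p^2+\nu^2)}
=\frac{1}{4\pi}\int_0^1\frac{\dd x}{\nu^2+x(1-x)q^2}.
\end{equation}
The moments are
\begin{equation}
\int_\nu\nu^{2n}B=\frac{(-1)^n\,\Gamma(n+\frac12)^2}{8\pi\,\Gamma(2n+1)}\,q^{2n-1},
\end{equation}
which equal $0$, $1/(8q)$, $-q/64$, and $3q^3/1024$ for $n=-1,0,1,2$. Hence
\begin{equation}
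U(q)=-\frac q2\left[\frac{3}{256}-\frac{1+2\eta_+}{64}
+\frac{\eta_++2\eta_\times}{16}\right]=-\frac{Cq}{512},
\end{equation}
in agreement with (\ref{res}). Equation (\ref{cut}) explains the universality.
The quantum force is fixed by Pitaevskii's amplitude alone, and does not depend
on the variables used to derive it. The pinned value $C=-1$ is just the
transverse current response of a free massless scalar field. The much larger
value for free vortices is due to their recoil.

Let us turn to the consequences. By (\ref{LK}) and (\ref{res}), the quantum
correction to the speed with which a vortex of circulation $\gamma$ drives a free
vortex at distance $r$ is
\begin{equation} \label{speed}
\delta v=\frac{\gamma}{2\pi r}\,\frac{3C}{512}\,\frac{\xi}{\bar n r^3},
\end{equation}
with $C=47$ when both are free. The mean mass current, on the other hand, is the
derivative of the energy with respect to a prescribed addition to ${\bf u}$. Such
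a probe enters our calculation as pinned vorticity. The $r^{-4}$ term of the
current around a free vortex is thus $\bar\rho$ times (\ref{speed}) with $C=7$.
As the two coefficients differ, the quantum correction cannot be obtained by
applying Helmholtz's theorem to the mean flow.

To complete (\ref{main}), we still need the classical term for free vortices.
Integrating out $\sigma$ from (\ref{L1}) and (\ref{b}) in the static limit gives
\begin{equation} \label{Hcl}
H_{\rm cl}=-\frac{\bar\rho}{2c^2}\int\dd^2x\,b^2 .
\end{equation}
The integral converges at infinity because $\sum_\alpha\gamma_\alpha{\bf
V}^\alpha=0$. Near a vortex, $b$ consists of $-\frac12{\bf u}_\alpha^2$, a
constant $b_\alpha$, a bounded term with zero angular average, and terms that
vanish at the center. The constant is the local shift of the chemical potential
per unit mass. If we cut out discs of radius $\epsilon$, there is a divergence
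$\epsilon^{-2}$, which is independent of the positions and is dropped. There is
also a logarithm multiplying $b_\alpha$. (The corresponding integrand of
Ref.~\cite{LS} omits the terms ${\bf u}_\alpha^2$ which produce this logarithm.)

The logarithm combines with the coupling of the core to the chemical potential,
so that $-b_\alpha$ multiplies the true excess mass of the vortex. Define the
core radius $a$ by writing the grand potential of a single vortex in a large disc
of radius $R$ as $(\bar\rho\gamma^2/4\pi)\ln(R/a)$. Differentiating with respect
to the chemical potential, we find for the excess mass
\begin{equation}
-\frac{\bar\rho\gamma^2}{4\pi c^2}\ln\frac{R}{a_*},\qquad
\ln a_*=\ln a+\bar\rho\,\frac{\dd\ln a}{\dd\bar\rho}.
\end{equation}
The effect of the core is therefore to replace $\ln\epsilon$ by $\ln a_*$ in
(\ref{Hcl}). The mass term does not contribute at this order, since it is
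quadratic in Kirchhoff's equations of motion.

As an application, consider a vortex and an antivortex of unit winding number at
distance $d$. Measure lengths in units of $d/2$ and place them at $z=\pm1$ in the
complex plane. Then
\begin{equation}
b=-(\hbar/m)^2\left({\rm Re}\,g+2|g|^2\right),\qquad g=\frac{1}{z^2-1}.
\end{equation}
Partial fractions reduce the required integrals to
\begin{equation}
\int\frac{\dd^2z}{z-z_1}=-\pi\bar z_1,\qquad
\int\frac{\dd^2z}{(z-z_1)(\bar z-\bar z_2)}=2\pi\ln\frac{R}{|z_1-z_2|},
\end{equation}
taken over a large disc, and to their derivatives with respect to $z_1$ and $\bar
z_2$. For $z_1=z_2$ the separation in the logarithm is replaced by the cutoff.
With $\ell=\ln(d/a_*)$, the results are
\begin{equation}
\int|g|^2=\pi\ell,\quad \int g^2=\frac\pi2,\quad
\int g^2\bar g=\frac\pi8-\frac{\pi\ell}{2},\quad
\int|g|^4=\frac{\pi\ell}{4}-\frac\pi8 .
\end{equation}
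In the original units they add up to $\int\dd^2x\,b^2=\pi(\hbar/m)^4(1-2\ell)/d^2$.
The momentum of the pair follows from (\ref{LK}) and has magnitude
$P=2\pi\hbar\bar nd$. Its two components commute, so (\ref{main}) is already
diagonal. The vortex-pair branch of the spectrum, known classically from the work
of Jones and Roberts \cite{JR}, thus has the large-momentum expansion
\begin{equation} \label{EP}
E(P)=\frac{2\pi\bar n\hbar^2}{m}\left[\ln\frac da
+\frac{\xi^2}{2d^2}\left(\ln\frac{d}{a_*}-\frac12\right)
-\frac{47}{512}\,\frac{\xi}{\bar nd^3}+O(d^{-4})\right],
\quad d=\frac{P}{2\pi\hbar\bar n}.
\end{equation}
This form is free of any ambiguity in the definition of a vortex position. The
quantum term is small. For $\bar n\xi^2=1$ and $d=5\xi$ it changes the speed of
the pair by about $0.2\%$, which is less than the classical correction. It can
nevertheless be told apart, because classical compressibility and core effects
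produce only even powers of $1/P$.

In conclusion, we have extended the point-vortex Hamiltonian of a superfluid film
to include its leading correction from the quantum fluctuations of sound. The
correction is a pair potential, determined by the circulations and the sound
velocity alone. Our derivation is perturbative in $1/r$ within the low-energy
effective theory, and does not require the particles to interact weakly. It does
not cover long-range forces between the particles, or temperatures comparable to
$\hbar c/k_{\rm B}r$, where thermal phonons contribute at the same order.

\end{document}
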